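# A short proof that deformations of dimer models realize polygon mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashitani and Nakajima proved that their deformations of a consistent dimer model realize the combinatorial mutations of its perfect matching polygon. We give a short proof for both the plain and the extended deformations. Each deformation replaces a zigzag path by several copies of a single column. A column moves the paths crossing it by a successor map on a periodic set of integers, and the theorem comes down to taking a power of this map. The only external result used is the standard description of the perfect matching polygon by zigzag slopes.

## 1. Introduction

### Known results

Combinatorial mutations of polytopes were introduced in [ACGK]. Higashitani and Nakajima [HN] lifted mutations of polygons to consistent dimer models by deforming a model along $r$ parallel zigzag paths. Their main theorem has two forms.

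* The *extended* deformation always realizes the mutation [HN, Theorem 8.3]. Its definition ends with a step, taken from Beil, Ishii and Ueda [BIU], that restores consistency by deleting edges.
* The *plain* deformation is already consistent, and realizes the mutation, if $r=1$ or if the model is hexagonal or rectangular [HN, Theorem 1.1].

Bershtein, Gavrylenko, Marshakov and Semenyakin treat zigzag paths of length four, including edge weights [BGMS, Proposition 3.3]. They refer to [HN] for the general operation. Cremonesi and Sá [CS] study related deformations for reflexive polygons. I know of no proof of the general theorem other than the original one.

### What is new

We prove both forms in full generality. As in [HN], we compute the slopes of the new zigzag paths. The simplifications are as follows.

| In [HN] | Here |
|---|---|
| Lengths of zigzag paths are found by constructing perfect matchings (§3.2). | We count crossings (Lemma 1). |
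| The intermediate graph is proved non-degenerate, using a corner-cutting algorithm and a case analysis of matchings (§7.1). | This is not needed. |
| Paths are followed case by case through the deformed regions (§§7.2–7.3). | We take a power of one permutation (Lemma 3). |
| Polygons are compared through polar duals of polyhedra (§5.1, §8). | We shear one boundary chain (Lemma 2). |
| The plain case is deduced from the extended case by analysing the deleted edges (§7.4). | It is proved directly. |

No perfect matching is constructed anywhere. For the plain deformation, the proof replaces the three special hypotheses by one weaker condition.

The proof is in Section 3. A reader who accepts [BIU, Theorem 1.1], as [HN] does, can stop there. Section 4 proves the case of that theorem which we need, so that no difficulty is left in the citation.

Some of the tools are familiar. The rule for mutating edge normals is well known; see for example [FR, §2.3]. Periodic permutations are used to encode zigzag paths in [FM] and [GG]. Section 4 uses an innermost-disc argument of a classical kind, as in [HS].

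## 2. Definitions and statement

### Dimer models

A *dimer model* is a finite bipartite graph in the oriented torus $T=\mathbb R^2/\mathbb Z^2$ whose faces are discs and whose nodes have valency at least 2. It is *reduced* if all valencies are at least 3.

A *zigzag path* turns maximally right at white nodes and maximally left at black nodes. Its black-to-white edges are *zigs* and its other edges are *zags*. Its *slope* is its class in $H_1(T)=\mathbb Z^2$.

We draw a zigzag path as a *strand*: an oriented curve through the midpoints of its edges, with the white nodes on its left and the black nodes on its right. The strands then have one crossing on each edge and no other crossings.

A *bad pair* for two oriented curves is a pair of their crossings that occur in the same order on both. A dimer model is *consistent* if

* no slope is zero,
* no lift of a strand to $\mathbb R^2$ crosses itself, and
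* no two lifts have a bad pair.

A zigzag path of a reduced consistent model has *type I* if each of its lifts crosses every other lifted strand at most once.

The *perfect matching polygon* $\Delta_\Gamma$ is the convex hull of the height changes of the perfect matchings of $\Gamma$. It is defined up to translation. Write $S(\Gamma)$ for the multiset of slopes of $\Gamma$. For a lattice polygon $P$, write $S(P)$ for the multiset of primitive outer normals, one for each primitive segment of $\partial P$. This multiset determines $P$ up to translation. We use only one property of $\Delta_\Gamma$.

**Fact** ([Gu, Theorem 3.3] with [IU1, Proposition 4.4]; see also [IU2]). *If $\Gamma$ is a consistent dimer model, then $\Delta_\Gamma$ is a lattice polygon with $S(\Delta_\Gamma)=S(\Gamma)$.*

The deformations in [HN] finish by contracting 2-valent nodes. Such a contraction only removes two crossings from the strands, so it preserves slopes and consistency. We therefore omit it.

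### The data

Fix a reduced consistent dimer model $\Gamma$ and distinct type I zigzag paths $z_1,\dots,z_r$ of the same slope $v$. Let $2n$ be the length of $z_1$, and assume $h:=n-r\ge0$. With $J$ the counterclockwise quarter turn, put
$$w=-v,\qquad u=Jv,\qquad F=\operatorname{conv}\{0,u\}.$$

The *height* of a vector $q$ is $\langle w,q\rangle$. Place $\Delta=\Delta_\Gamma$ so that its side with outer normal $v$ has height $-r$. These are the conventions of [HN, §8].

When $\partial\Delta$ is traversed counterclockwise, the primitive segment with normal $a$ is the vector $Ja$. Its height is
$$\langle w,Ja\rangle=\langle a,u\rangle=\det(v,a).\tag{1}$$
Call a strand of slope $a$ *leftward* if $\langle a,u\rangle>0$ and *rightward* if $\langle a,u\rangle<0$.

**Lemma 1.**

(a) *A lifted leftward strand crosses each lift of each $z_i$ exactly once, at a zag. A lifted rightward strand does so at a zig. No other strand crosses $z_i$.*

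(b) *The $z_i$ are simple cycles with no common nodes.*

(c) *Every $z_i$ has length $2n$, and the heights on $\Delta$ fill the interval $[-r,h]$.*

*Proof.* (a) If $\langle a,u\rangle=0$, the two lifts have a common period. One crossing would give infinitely many, so there is none. Otherwise the strand passes from one side of the lift of $z_i$ to the other, and by type I it crosses exactly once. A crossing from right to left runs from a black node to a white node. The path $z_i$ traverses this edge in the opposite direction, so it is a zag. Likewise a crossing from left to right is at a zig.

(b) By (a), the lifts of the strands $z_i$ are disjoint lines with the same direction. A node visited by two of them would be on the left of one and on the right of the other. This is impossible, since its colour determines the side.

If one lift visited a node twice, the part between the visits, closed up through the node, would bound a disc. A strand crossing this part would have to cross it again, contrary to type I.

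(c) By (a), the number of zags of $z_i$ is the sum of $\det(v,a)$ over the leftward strands. This does not depend on $i$. By (1) and the Fact, it is the total rise in height along $\partial\Delta$. ∎

### The deformations

Picture $v$ as pointing up, and number the $z_i$ cyclically from right to left. (This is the reverse of the numbering in [HN].)

Write one of these cycles as $z=B_1W_1\cdots B_nW_n$, with $B_m$ black, $W_m$ white and $m\in\mathbb Z/n$. Its $m$-th zag is $W_mB_{m+1}$. The edges outside $z$ are attached to the $B_m$ from the right and to the $W_m$ from the left.

For $k\ge1$ and a nonempty set $X\subseteq\mathbb Z/n$, define the *block* $H(k,X)$ as follows. Take $k$ copies of $z$, each with the zags numbered by $X$ deleted. Call these copies *columns*, and write $B^j_m,W^j_m$ for the nodes of column $j$. Join consecutive columns by the edges
$$W^j_mB^{j+1}_m\quad\text{and}\quad W^j_mB^{j+1}_{m+1}\qquad(1\le j<k).$$
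Draw the block in the cylinder $\mathbb R\times(\mathbb R/n\mathbb Z)$ with straight edges and
$$B^j_m=(-2j,m),\qquad W^j_m=(-2j-1,m).$$
To *replace $z$ by the block*, remove the edges of $z$ and identify $B_m=B^1_m$ and $W_m=W^k_m$.

Both zig-deformations replace each $z_i$ by a block $H(k_i,X_i)$, where $k_1+\dots+k_r=n$.

* **Plain deformation $\nu_{\mathbf p}$.** Choose integers $p_i\ge0$ with sum $h$. Take $k_i=p_i+1$ and $X_i=\mathbb Z/n$.
* **The graph $\bar\nu$.** Cut the leftward strands just before each crossing with $z_1$. This gives $n$ arcs, each crossing $z_1,\dots,z_r$ once. Assign each arc to one of the $z_i$, so that every $z_i$ receives at least one arc. Let $X_i$ be the set of zags at which $z_i$ is crossed by the arcs assigned to it, and take $k_i=|X_i|$.

These are steps (zig-1)–(zig-3) and (zig-1)–(zig-4) of [HN], respectively. Our $B^j_m$ and $W^j_m$ are their $b_{i,j-1}[2m-1]$ and $w_{i,j}[2m-1]$. The zags kept in the columns are their "bypasses".

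The remaining step, (zig-5), makes $\bar\nu$ consistent without changing its slopes. Define a *cleaning* of $\bar\nu$ to be any consistent dimer model with the same slopes that is obtained from $\bar\nu$ by deleting edges and nodes and contracting 2-valent nodes. The **extended deformation** is a cleaning of $\bar\nu$. It is not unique, and our theorem covers every cleaning.

Finally, reverse the orientation of $T$ and exchange the two colours. This preserves the oriented zigzag paths and $\Delta$. It exchanges zigs with zags, left with right, and $u$ with $-u$. The *zag-deformations* are the zig-deformations for this mirrored structure (see [HN, Figures 4.2 and 6.2]).

### The mutation

For an integer $t$, let $\Delta_t$ be the convex hull of the lattice points of $\Delta$ at height $t$. For $-r\le t<0$, choose a possibly empty lattice polytope $G_t$ with
$$\{\text{vertices of }\Delta\text{ at height }t\}\subseteq G_t+|t|F\subseteq\Delta_t .$$
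The *combinatorial mutation* [ACGK] is
$$Q=\operatorname{mut}_w(\Delta,F)=\operatorname{conv}\Big(\bigcup_{t<0}G_t\ \cup\ \bigcup_{t\ge0}(\Delta_t+tF)\Big).$$
We assume that $Q$ is two-dimensional. This is automatic when $h\ge1$, which is assumed in [HN, Setting 6.1].

### The theorem

**Theorem.**

(A) *The graph $\bar\nu$ is a dimer model with $S(\bar\nu)=S(Q)$. It has a cleaning, and every cleaning has perfect matching polygon $Q$.*

(B) *Suppose that*

$(*)$ *all crossings between leftward strands of $\Gamma$ lie in one of the $r$ annuli between consecutive $z_i$.*

*Then $\nu_{\mathbf p}$ is a consistent dimer model with perfect matching polygon $Q$. Condition $(*)$ holds if $r=1$, or if $\Gamma$ is hexagonal or rectangular.*

*The same statements hold for the zag-deformations, with $-F$ in place of $F$ and "rightward" in place of "leftward".*

Hexagonal and rectangular mean that the universal cover is the honeycomb or the square grid. As in [HN, Setting 8.1], the polygon of a zig-deformation is positioned so that the sides belonging to the rightward strands stay in place.

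By the mirror symmetry, it suffices to treat the zig-deformations.

## 3. Proof

### 3.1. The normals of the mutated polygon

**Lemma 2.** *The multiset $S(Q)$ is obtained from $S(\Delta)$ by*

* *removing $r$ copies of $v$,*
* *adding $h$ copies of $-v$, and*
* *replacing each $a$ with $\langle a,u\rangle>0$ by $a+\langle a,u\rangle v$.*

*The sides of $\Delta$ with $\langle a,u\rangle<0$ are also sides of $Q$.*

*Proof.* Use lattice coordinates $(s,t)$ in which $t$ is the height and $u=(1,0)$. Write
$$\Delta=\{-r\le t\le h,\ \ \lambda(t)\le s\le\rho(t)\},$$
and put
$$Q'=\{-r\le t\le h,\ \ \lambda(t)\le s\le\rho(t)+t\}.$$
The concave function $\rho(t)+t-\lambda(t)$ is nonnegative at $t=h$. It is also nonnegative at $t=-r$, because the bottom side of $\Delta$ has lattice length at least $r$ by the Fact. So it is nonnegative throughout. In particular the $G_t$ exist: shorten $\Delta_t$ by $|t|$ if it contains a vertex of $\Delta$, and take $G_t=\varnothing$ otherwise.

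The set $Q'$ is convex. Each of its vertices is a vertex of $\Delta$ on the graph of $\lambda$, or a vertex of $\Delta$ on the graph of $\rho$ moved by $tu$. By their definitions, the sets $G_t$ and $\Delta_t+tF$ lie in $Q'$ and contain all these points. Hence $Q=Q'$.

Thus the bottom side loses length $r$, the top side gains length $h$, and the graph of $\lambda$ is unchanged. The graph of $\rho$ is the ascending part of $\partial\Delta$, and it is sheared. By (1), the shear sends its segment $Ja$ to
$$Ja+\langle a,u\rangle u=J\big(a+\langle a,u\rangle v\big).\qquad∎$$

### 3.2. The strands in one block

In $\Gamma$, the leftward strand through the $m$-th zag of $z$ enters at $B_{m+1}$ and leaves at $W_m$. Call this entrance and this exit *position $m$*. Use the same term for each column and for the whole block.

We work in the universal cover. So $m\in\mathbb Z$, the set $X\subseteq\mathbb Z$ is $n$-periodic, and adding $n$ to a position is translation by $v$. We still write $|X|$ for the number of elements in one period. Define a permutation of $\mathbb Z$ by
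$$s_X(m)=\begin{cases}\text{the next element of }X\text{ after }m,& m\in X,\\ m,& m\notin X.\end{cases}$$

**Lemma 3.** *The strands in $H(k,X)$ are the following simple curves:*

1. *$n$ rightward pieces, running along the rows from $W_m$ to $B_m$;*
2. *$k-1$ closed strands of slope $-v$;*
3. *$n$ leftward pieces, of which the one entering at position $m$ leaves at position $s_X^{\,k}(m)$.*

*If $X=\mathbb Z$, any two lifts of these curves cross at most once, and leftward pieces do not cross each other.*

*Proof.* A strand arriving from one neighbour of a node leaves towards the next neighbour in the following cyclic lists:
$$\begin{aligned}
\text{at }W^j_m:&\quad B^j_m,\ \ [B^j_{m+1}],\ \ B^{j+1}_{m+1},\ \ B^{j+1}_m;\\
\text{at }B^j_m:&\quad W^j_m,\ \ W^{j-1}_m,\ \ W^{j-1}_{m-1},\ \ [W^j_{m-1}].
\end{aligned}$$
A bracketed neighbour is omitted if the zag to it was deleted. The superscripts $0$ and $k+1$ stand for the outside of the block.

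The lists show that each row is a strand running to the right. They also show that the edges between two consecutive columns form one strand running down. This gives 1 and 2.

Now consider the strand entering column $j$ at position $m$, that is, arriving at $B^j_{m+1}$ from $W^{j-1}_m$. If $m\notin X$, it takes the zag to $W^j_m$. If $m\in X$, it climbs the column along $B^j_{m+1}W^j_{m+1}B^j_{m+2}\cdots$ until the next missing zag. In both cases it leaves at position $s_X(m)$, and it enters column $j+1$ at that same position. This gives 3.

These curves traverse every edge once in each direction, so there are no others. None of them uses an edge twice.

If $X=\mathbb Z$, the leftward piece entering at position $m$ crosses the rows $m+1,\dots,m+k$ and the closed strands, once each, and nothing else. Each row crosses each closed strand once. ∎

Let $g_i=s_{X_i}^{\,k_i}$ be the permutation of the $i$-th block. Taking the successor in $X$ exactly $|X|$ times advances one period. Therefore
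$$\text{for }\nu_{\mathbf p}:\quad g_i(m)=m+k_i;\qquad\quad
\text{for }\bar\nu:\quad g_i(m)=\begin{cases}m+n,&m\in X_i,\\ m,&m\notin X_i.\end{cases}\tag{2}$$

### 3.3. Once around the torus

Enclose each $z_i$ in a thin annulus $A_i$ that has the nodes of $z_i$ on its boundary and meets no other edges in its interior. Let $O_i$ be the annulus between $A_i$ and $A_{i+1}$, with indices modulo $r$. The deformations change nothing in the $O_i$.

In the universal cover, a leftward strand that leaves $A_i$ at position $m$ enters $A_{i+1}$ at some position $\sigma_i(m)$. By Lemma 1(a), $\sigma_i$ is a permutation of $\mathbb Z$. It satisfies $\sigma_i(m+n)=\sigma_i(m)+n$.

In the plain case assume $(*)$, and start the cyclic numbering so that the annulus in $(*)$ is $O_r$. We claim that for both deformations
$$g_r\,\sigma_{r-1}\,g_{r-1}\cdots\sigma_1\,g_1(m)=\sigma_{r-1}\cdots\sigma_1(m)+n.\tag{3}$$

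For $\bar\nu$, each $g_i$ is the identity modulo $n$. So an arc visits the same positions modulo $n$ as it did in $\Gamma$. By (2) it gains $n$ exactly once, at the $z_i$ to which it was assigned.

For $\nu_{\mathbf p}$, leftward strands do not cross in $O_1,\dots,O_{r-1}$. So $\sigma_1,\dots,\sigma_{r-1}$ are increasing permutations of $\mathbb Z$, that is, translations. They commute with the translations $g_i$, and $\sum k_i=n$. This proves (3).

By (3), each of the $n$ leftward arcs keeps its endpoints on $T$ and gains one turn in the direction $v$. A leftward strand of slope $a$ consists of $\langle a,u\rangle$ arcs, so its slope becomes $a+\langle a,u\rangle v$.

By Lemma 3, the rightward strands keep their slopes, and the $r$ strands $z_i$ are replaced by $\sum(k_i-1)=h$ strands of slope $-v$. All other strands lie in the $O_i$ and are unchanged. Comparing with Lemma 2 gives
$$S(\bar\nu)=S(Q),\qquad\text{and, under }(*),\qquad S(\nu_{\mathbf p})=S(Q).\tag{4}$$

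Both graphs are dimer models. Their valencies are at least 2 because $\Gamma$ is reduced, and their faces are discs by (4) and the next lemma.

**Lemma 4.** *Suppose a bipartite graph in $T$ has no isolated node and no zero slope, and has two linearly independent slopes. Then its faces are discs.*

*Proof.* A face that is not a disc contains a simple closed curve which is either essential in $T$ or bounds a disc containing a component of the graph. In the first case all slopes are parallel. In the second case some slope is zero. ∎

### 3.4. Proof of (A)

A cleaning $\nu$ is consistent and has the slopes of $\bar\nu$. By the Fact and (4), $S(\Delta_\nu)=S(Q)$, so $\Delta_\nu$ is a translate of $Q$. By the last sentence of Lemma 2, the prescribed positioning gives $\Delta_\nu=Q$.

A cleaning exists by Proposition 5 below. Alternatively, [BIU, Theorem 1.1] states that a dimer model whose slopes define a two-dimensional polygon can be made consistent by deleting edges and nodes, without changing that polygon. Its hypothesis holds by (4), and does not involve perfect matchings.

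### 3.5. Proof of (B)

Condition $(*)$ is trivial for $r=1$. In the honeycomb the strands are straight lines in three directions $120^\circ$ apart. In the square grid they are straight lines in four directions $90^\circ$ apart. In both cases only one direction is leftward, so leftward strands never cross and $(*)$ holds.

Now assume $(*)$. Once $\nu_{\mathbf p}$ is known to be consistent, its polygon is $Q$ as in §3.4. By (4), no slope is zero.

Cut the plane into the strips that cover the $A_i$ and the $O_i$. A lifted strand of $\nu_{\mathbf p}$ either stays in one strip or passes once through every strip, in order. Within a strip the pieces are simple and have no bad pair, by Lemma 3 or by the consistency of $\Gamma$.

Hence all lifts are simple, and the two crossings of a bad pair would lie in different strips. Leftward and rightward strands visit the strips in opposite orders. So the two strands of a bad pair would be both rightward or both leftward.

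Two rightward lifts cross each other exactly as they did in $\Gamma$, so they have no bad pair.

Two leftward lifts cross only in the successive strips $O^{(t)}$, $t\in\mathbb Z$, that cover $O_r$. By (3), a leftward lift $x'$ coincides in $O^{(t)}$ with $x+tv$, where $x$ is the lifted strand of $\Gamma$ that agrees with $x'$ in $O^{(0)}$. A bad pair for $x',y'$ would therefore give a bad pair for $x,y$, which is impossible.

So $\nu_{\mathbf p}$ is consistent, and the theorem is proved. ∎

## 4. A cleaning exists

The procedure of [BIU] deletes the edges at two consecutive crossings that form a bad pair. Both [BIU] and [HN] use it as an operation that preserves slopes. For this the pair must be chosen with some care. Suppose the strands are distinct, with slopes $a$ and $b$, and that between the two crossings the first makes $c$ extra full turns around the torus while the second makes none. Then the deletion produces the slopes $(c+1)a$ and $b-ca$.

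This is why we included preservation of slopes in the definition of a cleaning. No generality is lost: by the Fact and (4), a consistent model has polygon $Q$ only if it has the slopes of $\bar\nu$. We now show directly that suitable deletions exist.

**Proposition 5.** *The graph $\bar\nu$ has a cleaning.*

*Proof.* Cut $T$ along the right boundary of $A_1$. This gives an annulus $A$, whose universal cover is a strip $\tilde A$. The strands of $\bar\nu$ become arcs joining the two boundary circles, together with closed curves of slope $\pm v$.

All these curves are simple in $A$. Inside the blocks this is Lemma 3. Elsewhere it holds because the strands of $\Gamma$ are simple in $T$: two lifts of one strand have a common period, so a crossing between them would give a bad pair.

Deleting an edge smooths the corresponding crossing, respecting orientations. (An isolated node retains a small circle around it.) Call a contractible closed curve *trivial*. Among the graphs obtained from $\bar\nu$ by deleting edges, choose $G$ with the fewest edges subject to the following condition.

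> (P) All curves in $A$ are simple. The nontrivial ones correspond bijectively to the curves of $\bar\nu$, up to homotopy fixing endpoints.

A lifted curve $\alpha$ of $G$ divides $\tilde A$ into a left side $L(\alpha)$ and a right side $R(\alpha)$. Suppose that $\alpha$ and $\beta$ cross and are not both trivial. A *lens* is a bounded component of $L(\alpha)\cap R(\beta)$ that avoids $\partial\tilde A$ and, if one of the two curves is trivial, lies inside that curve.

At each crossing exactly one quadrant belongs to $L(\alpha)\cap R(\beta)$. So the closure of a lens is a disc whose sides lie alternately on $\alpha$ and $\beta$.

**Step 1: $G$ has no lens.** Otherwise choose a lens $D$, between $\alpha$ and $\beta$, that is minimal under inclusion.

No translate $\alpha'\ne\alpha$ of $\alpha$ meets $\bar D$. To see this, note that $\alpha'$ is disjoint from $\alpha$ by (P), and consider the three kinds of curve.

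* If $\alpha$ covers an essential closed curve, it has no other translate.
* If $\alpha$ is trivial, a translate cannot lie inside it.
* If $\alpha$ is an arc and $\alpha'$ meets $\bar D$, then $L(\alpha')\subset L(\alpha)$ and $\alpha'$ crosses a $\beta$-side of $D$. So $D\cap L(\alpha')$ contains a smaller lens.

The same holds for $\beta$. Thus $D$ is a complementary region of the union of all translates of $\alpha$ and $\beta$. It cannot share a side or a corner with one of its own translates, because each side or corner determines locally where the region lies. Hence $\bar D$ embeds in $A$.

Delete the edges at the corners of $D$. At a corner the two sides are both incoming or both outgoing, so the smoothing exchanges the $\alpha$-sides of $D$ with its $\beta$-sides.

In $A$, the $\beta$-sides are disjoint chords meeting the image of $\alpha$ only at their ends. So that image is replaced by disjoint simple curves. Each lifted chord cuts a disc off $L(\alpha)$, and the new curves bound the pieces of $L(\alpha)$ that remain when $D$ and its translates along $\alpha$ are removed. Hence one new curve is homotopic to the old one and the others are trivial. The same applies to $\beta$ and $R(\beta)$.

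So (P) still holds, contradicting the choice of $G$.

**Step 2: three consequences.**

(i) *No trivial curve crosses a nontrivial one.* Such a crossing would give a lens inside the trivial curve.

The trivial curves therefore make up whole connected components of $G$. Delete these components, and call the remaining graph $\nu$. By (P), $S(\nu)=S(\bar\nu)$.

(ii) *No two lifted curves $\alpha,\beta$ of $\nu$ have a bad pair in $\tilde A$.* Otherwise, after reversing $\beta$, the union $\alpha\cup\beta$ contains a simple directed cycle. Choose one that encloses a minimal disc. If $\alpha$ or $\beta$ entered this disc, it would give a directed chord and hence a smaller such disc. So the disc is a complementary region of $\alpha\cup\beta$. For the original orientations it lies on the left of one curve and on the right of the other. It is therefore a lens, contradicting Step 1.

(iii) *If two lifted arcs with the same direction cross, their ends occur in opposite orders on the two boundary lines.* Otherwise one of $L(\alpha)\cap R(\beta)$ and $L(\beta)\cap R(\alpha)$ avoids $\partial\tilde A$. That set is bounded and nonempty, so it contains a lens.

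**Step 3: $\nu$ is consistent.** Cut the plane into copies of $\tilde A$. A lifted strand of $\nu$ either stays in one copy or passes once through each, so it is simple.

Suppose two lifts $x',y'$ have a bad pair. By (ii), its crossings lie in different copies, so $x'$ and $y'$ run in the same direction. By (iii), they exchange their order in each of these two copies.

By (P), Lemma 3 and (3), there are lifted strands $x,y$ of $\Gamma$ that meet every cutting line in the same points as $x',y'$, up to a common translation along that line. So $x$ and $y$ also exchange their order, and hence cross, in both copies. This is a bad pair in $\Gamma$, a contradiction.

Finally, $\nu$ has no zero slope and no isolated node. It has no node of valency 1, since such a node would make a lift cross itself. By Lemma 4 its faces are discs. Thus $\nu$ is a cleaning of $\bar\nu$. ∎

## References

[ACGK] M. Akhtar, T. Coates, S. Galkin, A. M. Kasprzyk, *Minkowski polynomials and mutations*, SIGMA 8 (2012), 094.

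[BGMS] M. Bershtein, P. Gavrylenko, A. Marshakov, M. Semenyakin, *Cluster reductions, mutations, and q-Painlevé equations*, arXiv:2411.00325.

[BIU] C. Beil, A. Ishii, K. Ueda, *Cancellativization of dimer models*, arXiv:1301.5410.

[CS] S. Cremonesi, J. Sá, *Zig-zag deformations of toric quiver gauge theories. Part I: reflexive polytopes*, arXiv:2312.13909.

[FM] V. V. Fock, A. Marshakov, *Loop groups, clusters, dimers and integrable systems*, arXiv:1401.1606.

[FR] S. Franco, D. Rodríguez-Gómez, *Towards generalized dimers for GTPs: N = 2 fractional branes at infinite coupling*, arXiv:2607.20607.

[GG] P. Galashin, T. George, *Move-reduced graphs on a torus*, arXiv:2212.12962.

[Gu] D. R. Gulotta, *Properly ordered dimers, R-charges, and an efficient inverse algorithm*, JHEP 10 (2008), 014; arXiv:0807.3012.

[HN] A. Higashitani, Y. Nakajima, *Deformations of dimer models*, SIGMA 18 (2022), 030, 53 pages; arXiv:1903.01636.

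[HS] J. Hass, P. Scott, *Intersections of curves on surfaces*, Israel J. Math. 51 (1985), 90–120.

[IU1] A. Ishii, K. Ueda, *A note on consistency conditions on dimer models*, RIMS Kôkyûroku Bessatsu B24 (2011), 143–164.

[IU2] A. Ishii, K. Ueda, *Dimer models and the special McKay correspondence*, Geom. Topol. 19 (2015), 3405–3466.
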